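\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ghat}{{\hat{\mathfrak g}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\w}{\omega}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\LR}{\mathrm{LR}}

\title{Pl\"ucker Relations on Minimal Affinizations\\
and Kleber's Inclusion-Exclusion Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Kleber's quadratic relations on Schur functions to simple
modules of every untwisted quantum affine algebra, for highest weights
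supported on an arm of the Dynkin diagram. In each type the relation is
an inclusion-exclusion over a Catalan number of distinct composition
factors. We show that the relations do not extend across a trivalent
node. We also prove Kleber's conjecture that the original relation is
an inclusion-exclusion over Littlewood-Richardson tableaux, and we
construct the sets and bijections explicitly.
\end{abstract}

\section{Introduction}

Let $\lambda$ be a partition with $n$ outside corners and a column of
height $\ell$. Kleber \cite[Theorem~4.2]{K} proved an identity
\begin{equation}
\label{eq_kleber}
s_\lambda s_\lambda=s_{\lambda+\w_\ell}s_{\lambda-\w_\ell}
 +\sum\pm\, s_\pi s_\mu .
\end{equation}
Here $\lambda\pm\w_\ell$ has one more or one fewer column of height
$\ell$, and $\pi$ and $\mu$ come from $\lambda$ by adding and removing
nested border strips. For a rectangle the identity has three terms.
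That case has a counterpart for every simple Lie algebra $\g$: the
$T$-system for Kirillov-Reshetikhin modules of $U_q(\ghat)$, proved by
Nakajima \cite{Nak} and Hernandez \cite{H1}.

Kleber left two problems. The first is to extend (\ref{eq_kleber}) to
other Lie algebras for non-rectangular $\lambda$
\cite[Remark~4.7]{K}. The second is his conjecture that the signs come
from inclusion-exclusion among subsets of the Littlewood-Richardson
tableaux for $s_\lambda s_\lambda$ \cite[Conjecture~5.3]{K}.

In this paper we prove (\ref{eq_kleber}), with spectral parameters, for
every $\g$ and every highest weight supported on an \emph{arm} of the
Dynkin diagram. An arm is a type $A$ subdiagram attached to the rest at
one end only. Each Schur function becomes the class of a simple
$U_q(\ghat)$-module. The left side has exactly
$\Cat_{n+1}=\frac1{n+2}\binom{2n+2}{n+1}$ composition factors, all
distinct, and we determine which of them occur in each term on the
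right. Any type $A$ subdiagram not contained in an arm passes through a
trivalent node, and there we show that the relation fails. We also
prove Kleber's conjecture in full, by an explicit algorithm on
tableaux.

Section~\ref{sec_arm} shows how to carry identities among certain
simple modules from type $A$ to any type. The tool is the truncated
$q$-character of Hernandez and Leclerc \cite{HL}. One identity so
obtained is a Jacobi-Trudi formula. In classical types this formula was
predicted by Nakai and Nakanishi \cite{NN}; see \cite{H2} for types $A$
and $B$, and \cite{S}, which builds on work of Naoi, for ordinary
characters. Mukhin and Young \cite{MY} extend the $T$-system in a
different way, to three-term relations in types $A$ and $B$.

Section~\ref{sec_plucker} reviews the type $A$ input. This is the
theory of Temperley-Lieb immanants of Rhoades and Skandera
\cite{RS1,RS2}, which describes products of two ladder representations
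\cite{G,GR}. In Section~\ref{sec_main} we prove the relations and give
the counterexample at a trivalent node.

Section~\ref{sec_combin} proves the conjecture without representation
theory. The bare existence of Kleber's subsets can also be deduced from
our Lemma~\ref{lem_dict} and the Schur positivity of Temperley-Lieb
immanants \cite{Ha,RS2}, for which Nguyen and Pylyavskyy \cite{NP} have
a tableau rule. Our proof needs neither result, and it produces the
bijections. It uses two earlier ideas. One is the recoloring of lattice
paths, with which Fulmek and Kleber \cite{FK} proved (\ref{eq_kleber})
monomial by monomial. The other is van Leeuwen's passage \cite{vL}, by
moving chains, from the Yamanouchi domino tableaux of Carr\'e and
Leclerc to Littlewood-Richardson tableaux.

\section{Jacobi-Trudi modules along an arm}
\label{sec_arm}

Let $\g$ be a simple Lie algebra with Dynkin nodes $I$. Let $d_i$ be
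the squared length of the $i$th simple root, scaled so that the
smallest value is $1$. We take $q\in{\mathbb C}^*$ not a root of unity,
and all modules finite-dimensional of type~1. The class of $M$ in the
Grothendieck ring is $[M]$.

Write $Y_{i,t}$, $t\in\Z$, for the $q$-character variable $Y_{i,q^t}$.
For adjacent nodes $i\sim j$ put $e_{ij}=d_i-\min(d_i,d_j)$, and set
$$
A_{i,t}=Y_{i,t-d_i}Y_{i,t+d_i}\prod_{j\sim i}
 \bigl(Y_{j,t-e_{ij}}Y_{j,t-e_{ij}+2}\cdots Y_{j,t+e_{ij}}\bigr)^{-1}.
$$
For $K\subseteq I$, a monomial is \emph{$K$-dominant} if no $Y_{i,t}$
with $i\in K$ has a negative exponent. \emph{Dominant} means
$I$-dominant. The simple module with dominant highest monomial $m$ is
$L(m)$. We use four standard facts \cite{FR,FM,CP2,Nak,H1}; see
\cite[Section~2]{H2} for a summary.

\begin{itemize}
\item[(Q1)] The $q$-character $\chi_q$ is a ring homomorphism. The
$A_{i,t}$ are algebraically independent, and $\chi_q(L(m))/m$ is a
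polynomial in the $A_{i,t}^{-1}$ with nonnegative coefficients and
constant term $1$.

\item[(Q2)] For $K$-dominant $m$, erase the variables at nodes outside
$K$ and take the polynomial in (Q1) for the subalgebra $U_q(\ghat_K)$.
Evaluate it at the $A_{i,t}^{-1}$ of $\g$, multiply by $m$, and call
the result $L_K(m)$. The $q$-character of any module is a sum of such
$L_K(m)$. For dominant $m$, the terms of $\chi_q(L(m))$ that use only
$A_{i,t}^{-1}$ with $i\in K$ add up to $L_K(m)$.

\item[(Q3)] The $q$-character of a Kirillov-Reshetikhin module
$L(Y_{i,t}Y_{i,t+2d_i}\cdots Y_{i,t+2kd_i})$ has only one dominant
monomial.

\item[(Q4)] Suppose all $Y_{j,t}$ have exponent $0$ or $1$ in $m$. Then
each nonconstant term of $L_{\{j\}}(m)/m$ has a factor
$A_{j,t+d_j}^{-1}$ such that $Y_{j,t}$ occurs in $m$ and $Y_{j,t+2d_j}$
does not.
\end{itemize}

\begin{defn}
An \emph{arm} is a subdiagram $J$ of type $A_r$, with nodes numbered
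$1,\ldots,r$ in order, in which no node other than $r$ has a neighbor
outside $J$.
\end{defn}

Every single node is an arm. The longest arms of $B_p$, $C_p$, $D_p$,
$E_6$, $E_7$, $E_8$, $F_4$ have $p-1$, $p-1$, $p-2$, $3$, $4$, $5$, $2$
nodes respectively.

Fix an arm $J$, and let $d$ be the common value of $d_i$ on it. Put
$Z_{0,t}=1$ and $Z_{i,t}=Y_{i,dt}$ for $i\in J$, and put
$$
Z_{r+1,t}=\prod_{j\sim r,\ j\notin J}
 Y_{j,dt-e_{rj}}Y_{j,dt-e_{rj}+2}\cdots Y_{j,dt+e_{rj}}.
$$
Then $A_{i,dt}=Z_{i,t-1}Z_{i,t+1}Z_{i-1,t}^{-1}Z_{i+1,t}^{-1}$ for all
$i\in J$. For $u\in\Z$ and a partition $\alpha$ with at most $r+1$ rows
and column heights $\alpha'_j$, define
\begin{equation}
\label{eq_V}
V_\alpha(u)=L\Bigl(\prod_{j=1}^{\alpha_1}
 Z_{\alpha'_j,\;\alpha'_j+1-2u-2j}\Bigr).
\end{equation}
If $\alpha$ has at most $r$ rows, this is a minimal affinization of the
weight $\sum_j\w_{\alpha'_j}$. In type $A$ it is an evaluation module
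with character $s_\alpha$. The one-row modules $H(a,b)=V_{(a-b)}(b)$,
for $a\geq b$, are Kirillov-Reshetikhin modules. We put $H(a,b)=0$ for
$a<b$.

Call a simple module \emph{admissible} if it is a composition factor of
a tensor product of modules $H(a,b)$ with $0\leq b\leq r$.

We will compare $U_q(\ghat)$ with $U_{q^d}(\widehat{\fsl}_N)$, where
$N\geq r+2$, using the arm $\{1,\ldots,r\}$ of $\fsl_N$. Objects for
the latter algebra carry a superscript~$\circ$. Let $\phi$ be the
substitution $Y^\circ_{i,t}\mapsto Z_{i,t}$ for $1\leq i\leq r+1$. It
sends $A^\circ_{i,t}$ to $A_{i,dt}$ for $i\in J$.

\begin{thm}
\label{thm_transfer}
The assignment $L^\circ(m)\mapsto L(\phi(m))$ is defined on all
admissible modules, and it preserves every polynomial identity among
their classes. It is injective on the isomorphism classes of
composition factors of any one tensor product of admissible modules.
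\end{thm}

For the proof we choose a cutoff. Put $\xi_i=d(1-i)$ for $i\in J$. Each
component of $I\setminus J$ contains one neighbor $j$ of $r$. On that
whole component let $\xi$ take the value $\xi_r-\min(d,d_j)$, which is
$-dr+e_{rj}$. Then $|\xi_i-\xi_j|\leq\min(d_i,d_j)$ whenever $i\sim j$.

Call $Y_{i,t}$ \emph{low} if $t\leq\xi_i$, and call a Laurent monomial
low if all its variables are. Then $A_{i,t}$ is low exactly when
$t+d_i\leq\xi_i$, because this inequality gives
$t+e_{ij}\leq\xi_i-\min(d_i,d_j)\leq\xi_j$ for $j\sim i$.

\begin{lem}
\label{lem_low}
Let $m'$ be a low monomial times a product of factors $A_{i,t}^{-1}$,
not all low. Then $m'$ is neither low nor dominant.
\end{lem}

\begin{proof}
Among the factors that are not low, choose $A_{i,t}^{-1}$ with $t+d_i$
maximal. It contributes $Y_{i,t+d_i}^{-1}$, which is not low. Only a
factor $A_{j,t'}^{-1}$ with $j\sim i$ could cancel this. Such a factor
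would not be low, and it would have $t'+d_j>t'+e_{ji}\geq t+d_i$,
contrary to our choice.
\end{proof}

For a Laurent polynomial $f$, let $f^-$ be the sum of its low terms.
Consider the modules whose composition factors all have low highest
monomials. By (Q1) and Lemma~\ref{lem_low}, they are closed under
tensor products, and $\chi^-(M)=\chi_q(M)^-$ is a homomorphism on their
Grothendieck ring. It is injective, since $\chi^-(L(m))$ has highest
term $m$.

\begin{lem}
\label{lem_row}
Put $z_{k,c}=Z_{k,k-1-2c}\,Z_{k-1,k-2c}^{-1}$. For $0\leq b\leq r$ and
$a>b$,
$$
\chi^-(H(a,b))=\sum_{b+1\geq k_b\geq\cdots\geq k_{a-1}\geq1}
 z_{k_b,b}\,z_{k_{b+1},b+1}\cdots z_{k_{a-1},a-1}.
$$
\end{lem}

\begin{proof}
We have $z_{k+1,c}=z_{k,c}A_{k,d(k-2c)}^{-1}$, and the last factor is
low exactly when $k\leq c$. Apply (Q2) and the tableau formula for
one-row modules in type $A_r$. The terms of $\chi_q(H(a,b))$ that use
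only nodes of $J$ are then given by the displayed sum, with the bound
$b+1$ replaced by $r+1$. The low ones are those with $k_b\leq b+1$.

Suppose some low term uses a factor $A_{j,t}^{-1}$ with $j\notin J$,
and take such a term $m'$ with the fewest factors. By (Q3), $m'$ fails
to be $\{i\}$-dominant for some $i$. By (Q2), it occurs in
$L_{\{i\}}(m)$ for some term $m\neq m'$ of $\chi_q(H(a,b))$. The
factors of $m$ are among those of $m'$. So $m$ is low, and by
minimality it is a term of the displayed sum. Hence $i\notin J$.

Since $L_{\{i\}}(m)\neq m$, some $Y_{i,t}$ occurs in $m$. This forces
$i\sim r$, $b=r$ and $k_r=r+1$. The variables of $m$ at node $i$ are
therefore those of a product
$Z_{r+1,-r}Z_{r+1,-r-2}\cdots Z_{r+1,-r-2p}$. They form an unbroken
progression
$$
Y_{i,\xi_i}\,Y_{i,\xi_i-2\delta}\,Y_{i,\xi_i-4\delta}\cdots,
\qquad \delta=\min(d,d_i).
$$
As $\delta$ divides $d_i$, (Q4) shows that $m'$ has a factor
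$A_{i,t+d_i}^{-1}$ with $t+2d_i>\xi_i$. That factor is not low, which
contradicts Lemma~\ref{lem_low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_transfer}]
Let $R^\circ$ be a tensor product of modules $H^\circ(a,b)$ with
$0\leq b\leq r$, and let $R$ be the corresponding product for $\g$. By
Lemma~\ref{lem_row}, $\chi^-(R)=\phi(\chi^-(R^\circ))$. Moreover, in
both truncated characters every term is the highest term times factors
$A_{i,t}^{-1}$ with $i\in J$.

It follows that $\phi$ is defined on the highest monomials of the
composition factors of $R^\circ$, and by (Q1) it is injective on them.
This gives the last assertion. It also follows, by (Q2), that
$\chi^-(L(m'))=L_J(m')^-$ for each composition factor $L(m')$ of $R$,
and likewise for $R^\circ$.

The subalgebra attached to $J$ is the same on both sides, so
$\phi(L_J^\circ(m)^-)=L_J(\phi(m))^-$. Expanding
$\chi^-(R)=\phi(\chi^-(R^\circ))$ into composition factors gives
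$$
\sum_{m'}[R:L(m')]\,L_J(m')^-
 =\sum_m[R^\circ:L^\circ(m)]\,L_J(\phi(m))^-.
$$
The polynomials $L_J(m')^-$ have distinct highest terms, so they are
linearly independent. Hence $L(\phi(m))$ occurs in $R$ whenever
$L^\circ(m)$ occurs in $R^\circ$, and then
$$
\chi^-(L(\phi(m)))=L_J(\phi(m))^-=\phi(\chi^-(L^\circ(m))).
$$
Since $\chi^-$ is an injective ring homomorphism, identities are
preserved.
\end{proof}

As a first application, let $0\leq u\leq r$ and let $\alpha$ have at
most $u+1$ rows. Then
\begin{equation}
\label{eq_jt}
[V_\alpha(u)]=
 \det\bigl([H(u+\alpha_i-i+1,\;u-j+1)]\bigr)_{i,j=1}^{u+1}.
\end{equation}
In type $A$ this is the quantum Jacobi-Trudi formula \cite{BR}; see
\cite[Section~6]{H2}. That formula shows that $V^\circ_\alpha(u)$ is
admissible, so Theorem~\ref{thm_transfer} gives (\ref{eq_jt}) for every
$\g$.

\section{Pl\"ucker relations and matchings}
\label{sec_plucker}

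A \emph{matching} will mean a noncrossing perfect matching of the
points $1,\ldots,2n+2$. There are $\Cat_{n+1}$ of them. A
\emph{coloring} makes $n+1$ of the points black and the others white,
with $2n+2$ white. We write $\tau\sim\kappa$ if every arc of the
matching $\tau$ joins points of opposite colors in $\kappa$. Let
$\kappa_0$ be the coloring in which the odd points are black. Every arc
joins an odd point to an even one, so $\tau\sim\kappa_0$ for all
$\tau$.

For a set $X$ of at most $r+1$ nonnegative integers, let $\Delta(X)$ be
the minor of the matrix $([H(a,b)])$ with rows $a\in X$ and columns
$0\leq b<|X|$, both in decreasing order. These are the determinants in
(\ref{eq_jt}).

\begin{prop}
\label{prop_match}
Fix integers $p_1>\cdots>p_{2n+1}\geq0$ and a set $D$ of $r-n$ other
nonnegative integers. For a coloring $\kappa$, put
$$
X_\kappa=D\cup\{p_a: a\mbox{ black}\},\qquad
X'_\kappa=D\cup\{p_a: a\leq 2n+1\mbox{ white}\}.
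$$
There are pairwise non-isomorphic simple $U_q(\ghat)$-modules $S_\tau$,
one for each matching, such that for every $\kappa$,
$$
\Delta(X_\kappa)\Delta(X'_\kappa)=\sum_{\tau\sim\kappa}[S_\tau].
$$
\end{prop}

We first recall what is known in type $A$. Take
$a_1\geq\cdots\geq a_p$ and $b_1\geq\cdots\geq b_p$, and let
$M=([H^\circ(a_i,b_j)])$. Place rows $1,\ldots,p$ and then columns
$p,\ldots,1$ around a circle. Each noncrossing perfect matching
$\theta$ of these $2p$ objects has a Temperley-Lieb immanant
$\Imm_\theta(M)$. It is a polynomial in the entries of $M$, with the
following properties.
\begin{itemize}
\item[(T1)] A product of two complementary minors of $M$ is the sum of
$\Imm_\theta(M)$ over those $\theta$ in which row-row and column-column
arcs join different minors, while row-column arcs stay within one minor
\cite[Proposition~4.3]{RS1}.
\item[(T2)] If two adjacent rows, or two adjacent columns, are equal,
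then $\Imm_\theta(M)=0$ unless $\theta$ joins them.
\item[(T3)] For large $N$, each $\Imm_\theta(M)$ is zero or the class
of a simple module.
\end{itemize}
The last two hold because these immanants are Kazhdan-Lusztig immanants
\cite[Proposition~5]{RS2}; see \cite[Proposition~2.2, Theorems~3.1
and~5.2]{GR}. There (T3) is stated for the Bernstein-Zelevinsky ring,
or equivalently for affine Hecke algebras. It passes to our setting by
Schur-Weyl duality \cite{CP1}, normalized so that segments go to the
modules $H^\circ(a,b)$.

\begin{proof}[Proof of Proposition~\ref{prop_match}]
The $S_\tau$ will all be composition factors of the product for
$\kappa_0$. So by Theorem~\ref{thm_transfer} it suffices to treat
$\fsl_N$ with $N$ large.

Let $M$ have rows $p_1,\ldots,p_{2n+1}$ together with two copies of
each element of $D$, and columns $r,r-1,r-1,\ldots,0,0$. By (T2), only
those $\theta$ that join every repeated pair contribute. Deleting these
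pairs leaves an arbitrary matching $\tau$, in which point $a\leq 2n+1$
is row $p_a$ and point $2n+2$ is column $r$. Write $I_\tau$ for the
corresponding immanant. Column $r$ belongs to the minor
$\Delta(X_\kappa)$, so (T1) reads
$$
\Delta(X_\kappa)\Delta(X'_\kappa)=\sum_{\tau\sim\kappa}I_\tau.
$$
By (T3), it remains to prove that the $I_\tau$ are nonzero and
distinct. We show that they are linearly independent.

For $a>b$ and $0\leq b\leq r$, the lowest term of
$\chi^-(H^\circ(a,b))$ is $z_{b+1,b}\cdots z_{b+1,a-1}$. These
monomials are multiplicatively independent, since $N\geq r+2$. So the
classes $[H^\circ(a,b)]$ are algebraically independent, and the
$\Delta(X)$ are Pl\"ucker coordinates on the big cell of a flag
variety.

By standard monomial theory, the products
$\Delta(X_\kappa)\Delta(X'_\kappa)$ for which $X_\kappa$ and
$X'_\kappa$ are the two columns of a semistandard tableau are linearly
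independent. Their number is the Kostka number of shape $(2^r,1)$ and
weight $(2^{r-n},1^{2n+1})$. This equals the number of standard
tableaux of shape $(2^n,1)$, which is $\Cat_{n+1}$. Thus the
$\Cat_{n+1}$ elements $I_\tau$ span a space of dimension $\Cat_{n+1}$.
\end{proof}

\section{Main Theorem}
\label{sec_main}

We use the corner coordinates of \cite{K}. Write
$\lambda=(x_1^{y_1},x_2^{y_2-y_1},\ldots,x_n^{y_n-y_{n-1}})$, where
$x_1>\cdots>x_n>x_{n+1}=0$ and $0=y_0<y_1<\cdots<y_n$. Fix $k$ with
$1\leq k\leq n$ and put $\ell=y_k$. Then $\lambda\pm\w_\ell$ is
obtained by adding $\pm1$ to $x_1,\ldots,x_k$.

\begin{defn}
A \emph{chain} is a set $\Gamma$ of intervals
$[i_1,j_1],\ldots,[i_s,j_s]$ with
$$
1\leq i_1<\cdots<i_s\leq k\leq j_s<\cdots<j_1\leq n .
$$
The partition $\pi_\Gamma$ is obtained from $\lambda$ by adding $1$ to
$x_{i+1},\ldots,x_j$ and to $y_i,\ldots,y_j$, once for each
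$[i,j]\in\Gamma$. The partition $\mu_\Gamma$ is obtained by subtracting
instead. For a matching $\tau$, put
$$
\Gamma(\tau)=\{[i,j] : i\leq k\leq j,\
 \{2i,2j+1\}\mbox{ is an arc of }\tau\}.
$$
\end{defn}

In forming $\pi_\Gamma$ and $\mu_\Gamma$, the changes to consecutive
coordinates differ by at most $1$, so the coordinates stay weakly
monotone. Since arcs do not cross, $\Gamma(\tau)$ is a chain, possibly
empty.

\begin{thm}[Main Theorem]
\label{thm_main}
Let $\g$ be any simple Lie algebra, with an arm of $r$ nodes. Let
$\lambda$ have at most $r$ rows and $n$ outside corners, and let
$k,\ell$ be as above. Fix $u\in\Z$, and write $v_\alpha=[V_\alpha(u)]$
and $v'_\alpha=[V_\alpha(u-1)]$. Then
\begin{equation}
\label{eq_main}
v_\lambda v'_\lambda=v_{\lambda-\w_\ell}\,v'_{\lambda+\w_\ell}
 +\sum_{\Gamma\neq\emptyset}(-1)^{|\Gamma|-1}\,
  v_{\pi_\Gamma}v'_{\mu_\Gamma}.
\end{equation}
More precisely, there are $\Cat_{n+1}$ pairwise non-isomorphic simple
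modules $S_\tau$, indexed by matchings and independent of $k$, such
that
\begin{equation}
\label{eq_factors}
\begin{gathered}
v_\lambda v'_\lambda=\sum_\tau[S_\tau],\qquad
v_{\lambda-\w_\ell}\,v'_{\lambda+\w_\ell}
 =\sum_{\Gamma(\tau)=\emptyset}[S_\tau],\\
v_{\pi_\Gamma}v'_{\mu_\Gamma}
 =\sum_{\Gamma(\tau)\supseteq\Gamma}[S_\tau].
\end{gathered}
\end{equation}
\end{thm}

Taking $\g=\fsl_N$ with $N$ large and passing to ordinary characters,
we recover Kleber's theorem from (\ref{eq_main}).

\begin{remark}
The theorem also controls the partial sums. Keep only the chains with
$|\Gamma|\leq s$ in (\ref{eq_main}). By (\ref{eq_factors}), the left
side minus the right side is then
$$
(-1)^s\sum_{\Gamma(\tau)\neq\emptyset}
 \binom{|\Gamma(\tau)|-1}{s}[S_\tau].
$$
So the partial sums are alternately lower and upper bounds. The case
$s=0$ is a subtraction-free form of the relation.
\end{remark}

\begin{example}
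Take $\g=E_6$ with an arm of three nodes. A column of height $4$ then
contributes to the two other neighbors of the trivalent node. For
$\lambda=(3,2,1)$ and $k=2$ we get
\begin{align*}
v_{321}v'_{321}={}&v_{211}v'_{431}+v_{322}v'_{311}+v_{333}v'_{111}\\
&+v_{3222}v'_{3}+v_{3332}v'_{1}-v_{3333}.
\end{align*}
Counting composition factors term by term gives $14=4+5+2+2+2-1$.
\end{example}

For the proof we translate corners into colorings. Encode a partition
by the set $X_u(\alpha)=\{u+\alpha_i-i+1: i\geq1\}$, and put
$$
p_{2a+1}=u+x_{a+1}-y_a\quad(0\leq a\leq n),\qquad
p_{2a}=u+x_a-y_a\quad(1\leq a\leq n).
$$
Then $p_1>\cdots>p_{2n+1}$. The indicator functions of $X_u(\lambda)$
and $X_{u-1}(\lambda)$ are, respectively,
\begin{equation}
\label{eq_ind}
\sum_{a=1}^{2n+1}(-1)^{a-1}{\bf1}_{(-\infty,\,p_a]}
\qquad\mbox{and}\qquad
\sum_{a=1}^{2n+1}(-1)^{a-1}{\bf1}_{(-\infty,\,p_a)}.
\end{equation}
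These formulas remain valid for weakly monotone corner coordinates.

The two sets differ only at the $p_a$. Those with $a$ odd lie in the
first set and those with $a$ even lie in the second. Given a coloring
$\kappa$, redistribute the $p_a$ so that the black ones lie in the
first set and the white ones in the second. Each set gains as many
elements as it loses. So the new sets are $X_u(\alpha_\kappa)$ and
$X_{u-1}(\beta_\kappa)$ for unique partitions $\alpha_\kappa$ and
$\beta_\kappa$, which do not depend on $u$.

\begin{lem}
\label{lem_dict}
\begin{enumerate}
\item[(a)] Let $\kappa$ differ from $\kappa_0$ exactly at
$1,\ldots,2k$. Then
$(\alpha_\kappa,\beta_\kappa)=(\lambda-\w_\ell,\lambda+\w_\ell)$, and
$\tau\sim\kappa$ if and only if $\Gamma(\tau)=\emptyset$.
\item[(b)] Let $\Gamma$ be a chain, and let $\kappa$ differ from
$\kappa_0$ exactly at the points $2i$ and $2j+1$ for $[i,j]\in\Gamma$.
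Then $(\alpha_\kappa,\beta_\kappa)=(\pi_\Gamma,\mu_\Gamma)$, and
$\tau\sim\kappa$ if and only if $\Gamma(\tau)\supseteq\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the set of points where $\kappa$ differs from $\kappa_0$.
Passing from $\lambda$ to $\lambda-\w_\ell$ in (a), or to $\pi_\Gamma$
in (b), lowers $p_a$ by one for $a\in E$ and fixes the other $p_a$.
Passing to $\lambda+\w_\ell$ or $\mu_\Gamma$ raises the same $p_a$ by
one. By (\ref{eq_ind}), each $p_a$ with $a\in E$ moves from one set to
the other. This identifies the partitions.

Next, $\tau\sim\kappa$ exactly when $E$ is a union of arcs of $\tau$.
In (b), the even points of $E$ all precede the odd ones. The only
noncrossing way to pair them is the nested one, so the condition is
$\Gamma(\tau)\supseteq\Gamma$.

In (a), the condition is that no arc leaves $\{1,\ldots,2k\}$, and this
implies $\Gamma(\tau)=\emptyset$. Conversely, suppose some arc
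$\{a,b\}$ has $a\leq2k<b$, and choose it with $a$ maximal. The points
$a+1,\ldots,2k$ are matched among themselves. So $a$ is even and $b$ is
odd, and $\Gamma(\tau)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
An initial segment $\{1,\ldots,r'\}$ of an arm is an arm, with the same
$Z_{i,t}$ for $i\leq r'+1$. So we may assume that $\lambda$ has exactly
$r$ rows. Shifting all spectral parameters, we may also assume $u=r$.

Then $p_{2n+1}=0$. For every $\kappa$, the sets $X_r(\alpha_\kappa)$
and $X_{r-1}(\beta_\kappa)$ contain all negative integers, and they
have $r+1$ and $r$ nonnegative elements respectively. These elements
form sets $X_\kappa$ and $X'_\kappa$ as in
Proposition~\ref{prop_match}. By (\ref{eq_jt}),
$$
v_{\alpha_\kappa}v'_{\beta_\kappa}
=\Delta(X_\kappa)\Delta(X'_\kappa)=\sum_{\tau\sim\kappa}[S_\tau].
$$
Applying this to $\kappa_0$ and to the colorings of
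Lemma~\ref{lem_dict} gives (\ref{eq_factors}). Finally, if
$\Gamma(\tau)$ is nonempty, the sum of $(-1)^{|\Gamma|-1}$ over its
nonempty subsets $\Gamma$ is $1$. So (\ref{eq_factors}) implies
(\ref{eq_main}).
\end{proof}

One would like to replace the arm by an arbitrary type $A$ subdiagram.
A subdiagram that lies in no arm contains consecutive nodes $1,2,3$ of
which $2$ is trivalent. Call the third neighbor $4$. For $\alpha$ with
at most three rows, define $V_\alpha(u)$ by (\ref{eq_V}) with
$Z_{i,t}=Y_{i,t}$ for $i=1,2,3$. We show that the instance
\begin{equation}
\label{eq_211}
s_{211}s_{211}=s_{111}s_{311}+s_{221}s_{111}+s_{2222}\,s_\emptyset
\end{equation}
of Kleber's relation has no lift, even if the last two terms are
allowed arbitrary highest monomials outside the subdiagram.

\begin{prop}
\label{prop_sharp}
There are no simple modules $M_1,\ldots,M_4$ such that
$$
v_{211}v'_{211}-v_{111}v'_{311}=[M_1][M_2]+[M_3][M_4]
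$$
and whose highest monomials agree at the nodes $1,2,3$ with those of
$V_{221}(u)$, $V_{111}(u-1)$, $L(1)$, $L(1)$ respectively.
\end{prop}

\begin{proof}
Suppose they exist. Both products on the left have highest weight
$\Lambda=2\w_1+2\w_3$. For $K\subseteq I$, let $\dim_K$ count, with
multiplicity, the weights obtained from $\Lambda$ by subtracting simple
roots in $K$. By (Q2), such counts can be made in $U_q(\ghat_K)$.

First take $K=\{1,2,3\}$, where (\ref{eq_211}) applies. Let $\Lambda'$
be $\Lambda$ minus the simple root of node $1$. On the left, $\Lambda$
cancels and $\Lambda'$ occurs. So $\Lambda'$ is the highest weight of
one of the two products on the right. It is nonzero at node $2$, so
that product is $M_1\otimes M_2$. The left side has
$\dim_K=15^2-4\cdot36=81$, and $M_1\otimes M_2$ contributes
$20\cdot4=80$. Hence $M_3\otimes M_4$ contributes~$1$.

Now take $K=\{1,2,3,4\}$, of type $D_4$. We need the following
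dimensions for $U_q(\ghat_K)$.
\begin{itemize}
\item $V_{111}$ has dimension $8$. The module $V_{311}$ has dimension
at least $224$, which is that of the irreducible $D_4$-module of
highest weight $2\w_1+\w_3$.
\item $V_{211}$ has dimension $56$. It is a subquotient of a product of
two fundamental modules, which decomposes over $D_4$ as $56+8$. That
product is reducible, because its part for the nodes $1,2,3$ has
dimension $16>15$.
\item $V_{221}$ has dimension $168$. Its highest monomial has the form
$Y_{3,t}Y_{2,t-3}$. Negating the spectral parameters preserves
dimension \cite[Section~4]{H2}, and it gives the module of shape
$(2,1)$ on the arm with nodes $3,2$. By (\ref{eq_jt}), that module has
dimension $35\cdot8-112$.
\end{itemize}
Since $\Lambda'$ vanishes at node $4$, the highest monomials of $M_1$
and $M_2$ contain no $Y_{4,t}$. So $M_1\otimes M_2$ contributes
$168\cdot8=1344$ to $\dim_K$. The left side has
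$\dim_K\leq56^2-8\cdot224=1344$. This leaves nothing for
$M_3\otimes M_4$, a contradiction.
\end{proof}

We do not have a replacement for (\ref{eq_main}) across a trivalent
node. We also make no claim about weights $\lambda$ supported on both
sides of a multiple edge.

\section{The Inclusion-Exclusion Conjecture}
\label{sec_combin}

We now return to Schur functions. The column word $cw(T)$ of a
semistandard tableau lists its columns from right to left, each from
top to bottom. Let $U_\alpha$ be the tableau of shape $\alpha$ whose
$i$th row consists of $i$'s. Let $\LR(\alpha,\beta)$ be the set of
semistandard $T$ of shape $\beta$ for which $cw(U_\alpha)\,cw(T)$ is a
lattice word, and let $\nu(T)$ be the weight of that word. In the
language of \cite{K}, these are the tableaux that act legally on the
diagram of $\alpha$, and $\nu(T)$ is the diagram produced. Thus
$s_\alpha s_\beta=\sum_T s_{\nu(T)}$.

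\begin{thm}[{\cite[Conjecture~5.3]{K}}]
\label{thm_conj}
Let $\lambda,n,k,\ell$ be as in Section~\ref{sec_main}, and put
$L=\LR(\lambda,\lambda)$. There are subsets $A$ and $B^i_j$ of $L$, for
$1\leq i\leq k\leq j\leq n$, with the following properties.
\begin{enumerate}
\item $A$ is in bijection with $\LR(\lambda+\w_\ell,\lambda-\w_\ell)$.
\item The union of the $B^i_j$ is $L\setminus A$.
\item For a nonempty set $\Gamma$ of intervals,
$\bigcap_{[i,j]\in\Gamma}B^i_j$ is nonempty if and only if $\Gamma$ is
a chain. In that case it is in bijection with
$\LR(\pi_\Gamma,\mu_\Gamma)$.
\end{enumerate}
All the bijections preserve $\nu$.
\end{thm}

We will attach a matching to each $T\in L$ by means of lattice paths.
Fix a bound $N\geq2y_n+1$ on the entries of tableaux. To \emph{place} a
tableau at $u$, draw one path for each column $j\geq1$, empty columns
included. The path starts at $(u+j,0)$. Its $i$th step goes from
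$(x,i-1)$ to $(x-1,i)$ if the column contains $i$, and to $(x,i)$
otherwise. Semistandard tableaux of shape $\alpha$ correspond to
vertex-disjoint families that end at the points $(x,N)$ with
$x\notin X_u(\alpha)$. A slanted step from abscissa $c+1$ to abscissa
$c$ has \emph{content} $c$.

A \emph{configuration} consists of a black and a white family of
vertex-disjoint paths with such steps. The starting points at height
$0$ are arbitrary. We require both families to be empty far to the
left, and to consist of all the vertical paths far to the right.

At a vertex used by one path, join the incoming edge to the outgoing
edge. At a vertex used by two paths, join the two incoming edges to
each other and the two outgoing edges to each other. At heights $0$ and
$N$, apply these rules to the edges that exist. The edges then form
noncrossing \emph{strands}. Finitely many of these are \emph{open},
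with ends at the singly used vertices of height $0$ or $N$. The others
are \emph{closed}.

Along a strand, the color changes exactly when the direction changes
between up and down. Exchanging the two colors on one strand gives
another configuration with the same strands, as in \cite{FK}. We call
this \emph{recoloring} the strand.

Fix $i<N$. Suppose exactly one of the steps $i$ and $i+1$ of a path is
slanted, so that the path runs from $(c+1,i-1)$ to $(c,i+1)$ for some
$c$. We say it carries a \emph{free $i$} of content $c$ if it passes
through $(c,i)$, and a \emph{free $i+1$} of content $c$ if it passes
through $(c+1,i)$. Each color has at most one free letter of each
content. List the free letters by decreasing content, with black before
white in a tie. The configuration is \emph{ballot} if, for every $i$,
each initial segment of this list has at least as many letters $i$ as
letters $i+1$.

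\begin{lem}
\label{lem_ballot}
Recoloring an open strand preserves the ballot property.
\end{lem}

\begin{proof}
Fix $i$. We will restate the condition in a form that the recoloring
does not affect.

Let $G(x)$ be the number of free $i$'s minus the number of free
$(i+1)$'s, among those of content at least $x$. Call a content
\emph{mixed} if it has both a free $i$ and a free $i+1$, and
\emph{reversed} if moreover the $i+1$ is black. The ballot condition
for $i$ says that $G\geq0$ everywhere, and that $G(c)\geq1$ for each
reversed $c$.

Call $x$ a \emph{contact} if there is a free $i$ of content $x$ and a
free $i+1$ of content $x-1$. Both paths then pass through $(x,i)$. Put
$F(x)=G(x)-1$ at contacts and $F(x)=G(x)$ elsewhere. Let $a_c$ and
$b_c$ count all slanted $i$th and $(i+1)$st steps of content $c$, of
either color. Then
$$
F(x)=\sum_{c\geq x}(a_c-b_c)-\min(a_x,b_{x-1}).
$$
Indeed, a path with both steps slanted adds $1$ to the sum and to the
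minimum if it passes through $(x,i)$, and adds nothing otherwise. What
remains of the minimum is $1$ at a contact and $0$ elsewhere. So $F$
does not depend on the colors.

A \emph{run} is a maximal interval $[c,c']$ of mixed contents. Its
\emph{ends} are $c$ and $c'+1$. Its \emph{interior points} are
$c+1,\ldots,c'$, and they are all contacts. The function $G$ is
constant on $c,\ldots,c'+1$. Call the run \emph{closed} if neither end
is a contact.

We claim that an end $x$ of a run is a contact whenever two paths pass
through $(x,i)$. Take $x=c'+1$. One of the two paths carries the free
$i+1$ of content $x-1$. The other has the same color as the free $i$ of
content $x-1$, so it avoids $(x,i-1)$ and $(x-1,i+1)$. It therefore
carries a free $i$ of content $x$. Similarly, for $x=c$, the second
path avoids $(x+1,i-1)$ and $(x,i+1)$, and so it carries a free $i+1$
of content $x-1$. This proves the claim.

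For a closed run, then, $(c,i)$ and $(c'+1,i)$ are singly used. All
other vertices on the steps $i$ and $i+1$ of its free letters are
doubly used, so these steps form a closed strand. Recoloring an open
strand changes neither their colors nor the number of paths through any
vertex. Since recoloring is an involution, the closed runs and their
colors are the same before and after.

Next suppose $G\geq0$ everywhere, and let $x$ be a contact. If content
$x$ is not mixed, then $G(x)\geq G(x+1)+1\geq1$. If content $x-1$ is
not mixed, then $G(x)\geq G(x-1)+1\geq1$. One of these cases applies to
any contact that is an end of a run. Hence $G\geq1$ along every run
that is not closed, and at every contact that is not interior to a
closed run.

It follows that the ballot condition for $i$ is equivalent to these two
conditions together:
\begin{itemize}
\item $F(x)\geq0$ for every $x$ not interior to a closed run;
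\item $F(c)\geq1$ for every closed run $[c,c']$ with a reversed
content.
\end{itemize}
They are necessary by the previous paragraph. Conversely, the first
gives $G\geq0$ everywhere, since $G\geq F$ and since $G=F(c)$ along a
closed run $[c,c']$. The previous paragraph and the second condition
then give $G\geq1$ at all reversed contents. Neither condition changes
when an open strand is recolored.
\end{proof}

\begin{constr}
Let $P$ and $Q$ be semistandard tableaux of shapes $\alpha$ and
$\beta$. For $e\in\Z$, place $P$ in black at $u$ and $Q$ in white at
$u-e$. Let $\rho_e(P,Q)$ be the pair of tableaux obtained by recoloring
all closed strands. Let $\B_e(\alpha,\beta)$ be the set of pairs for
which this placement is ballot.
\end{constr}

The map $\rho_e$ is an involution. It preserves both shapes and the
combined weight.

\begin{lem}
\label{lem_slide}
The map $\rho_e$ is a bijection from $\B_e(\alpha,\beta)$ to
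$\B_{e-1}(\alpha,\beta)$. For $e\gg0$,
\begin{align*}
\B_e(\alpha,\beta)&=\{(U_\alpha,T):T\in\LR(\alpha,\beta)\},\\
\B_{-e}(\alpha,\beta)&=\{(T,U_\beta):T\in\LR(\beta,\alpha)\}.
\end{align*}
\end{lem}

\begin{proof}
Recoloring all closed strands is the same as recoloring all open
strands and then exchanging black and white everywhere. So by
Lemma~\ref{lem_ballot}, $(P,Q)$ is ballot if and only if $\rho_e(P,Q)$
satisfies the ballot condition with ties listed white first. We get
that same order by raising all white contents by one and listing ties
black first. This proves the first claim.

For $e\gg0$, all black letters precede all white ones. Within one
tableau, the contents of free letters increase with the column. So the
list for $i$ is the subword of $cw(P)\,cw(Q)$ on the letters $i,i+1$,
after deleting each adjacent pair $i,i+1$ that comes from a single
column. Such deletions do not affect the lattice property. Thus $(P,Q)$
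is ballot exactly when $cw(P)\,cw(Q)$ is a lattice word, and this
forces $P=U_\alpha$. The case of $-e$ is the same, with $P$ and $Q$
exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_conj}]
Let $\kappa$ be a coloring, and take a pair in
$\B_1(\alpha_\kappa,\beta_\kappa)$. Its open strands end at the
vertices $(p_a,N)$, which we number $a=1,\ldots,2n+1$, and at $(u,0)$,
which we number $2n+2$. They define a matching $\tau$, the \emph{type}
of the pair.

A black point of $\kappa$ is the top of a white path, and a white point
$a\leq2n+1$ is the top of a black path. The path from $(u,0)$ is white.
Since color changes with direction along a strand, we get
$\tau\sim\kappa$.

We also have $\tau\sim\kappa_0$. So the points where $\kappa$ and
$\kappa_0$ differ form a union of arcs of $\tau$, and they do not
include $2n+2$. Recolor the strands of these arcs. The starting points
of both families stay fixed, and both shapes become $\lambda$. By
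Lemma~\ref{lem_ballot}, we obtain a weight-preserving bijection from
$\B_1(\alpha_\kappa,\beta_\kappa)$ onto the set of pairs in
$\B_1(\lambda,\lambda)$ of type $\tau\sim\kappa$. The inverse recolors
the same strands.

Fix a large $e$. For $T\in L$, define $\tau(T)$ to be the type of
$$
\rho_2\,\rho_3\cdots\rho_e\,(U_\lambda,T)\in\B_1(\lambda,\lambda).
$$
Lemma~\ref{lem_slide} identifies $\B_1(\alpha_\kappa,\beta_\kappa)$
with $\LR(\alpha_\kappa,\beta_\kappa)$, by increasing $e$. It also
identifies that set with $\LR(\beta_\kappa,\alpha_\kappa)$, by
decreasing $e$. So each of these two sets is in explicit
$\nu$-preserving bijection with $\{T\in L:\tau(T)\sim\kappa\}$. Now put
$$
A=\{T\in L:\Gamma(\tau(T))=\emptyset\},\qquad
B^i_j=\{T\in L:[i,j]\in\Gamma(\tau(T))\}.
$$
Property 2 is immediate. The bijections in properties 1 and 3 come from
the colorings of Lemma~\ref{lem_dict}. If the intersection in property
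3 contains some $T$, then $\Gamma$ is a subset of the chain
$\Gamma(\tau(T))$, so it is a chain. Conversely, for a chain $\Gamma$
the intersection is nonempty, because
$s_{\pi_\Gamma}s_{\mu_\Gamma}\neq0$.
\end{proof}

\begin{example}
For $\lambda=(2,1)$ and $k=1$, the relation is
$s_{21}s_{21}=s_{31}s_{11}+s_{22}s_{11}+s_{222}$. Two tableaux in $L$
have $\nu=(3,2,1)$. Written by rows, they are $12/3$ and $13/2$.

The pair $(11/2,\,12/3)$ is fixed by all $\rho_e$ with $e\geq2$. Its
type is $\{1,6\},\{2,3\},\{4,5\}$, so $12/3$ lies in $B^1_1$. The pair
$(11/2,\,13/2)$ is changed by $\rho_2$ into $(11/3,\,12/2)$. This has
type $\{1,2\},\{3,4\},\{5,6\}$, so $13/2$ lies in $A$. Accordingly,
$s_{321}$ occurs once in $s_{22}s_{11}$ and once in $s_{31}s_{11}$.
\end{example}

\end{document}
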